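# A short proof of Suzuki's Kostka formula for rational Cherednik algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki expressed the spherical characters of certain simple modules over the rational Cherednik algebra of type $GL_n$ through level-restricted Kostka polynomials. We give a short elementary proof of this formula. We also prove the tableau basis, restriction rule, spectral decomposition and classification that accompany it. The simple module is obtained as the image of the obvious map from the standard module to Young's seminormal representation of the affine symmetric group.

## 1. Introduction

Let $F$ be a field of characteristic $0$, let $n\ge2$, and let $\kappa\in F\setminus\mathbb Q_{\le0}$. The rational Cherednik algebra $H$ is generated by $F[x_1,\dots,x_n]$, $F[y_1,\dots,y_n]$ and the group $S_n$, which permutes both sets of variables, subject to

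$$[y_i,x_j]=-s_{ij}\quad(i\ne j),\qquad [y_i,x_i]=\kappa+\sum_{k\ne i}s_{ik}.$$

Put $s_i=s_{i,i+1}$ and

$$u_i=x_iy_i+\sum_{j<i}s_{ji},\qquad \partial=\kappa^{-1}(u_1+\dots+u_n).$$

We use the following basic facts [EG, GGOR]. For a partition $\lambda$ of $n$, the standard module is $\Delta(\lambda)=F[x]\otimes S^\lambda$. The $y_i$ kill the Specht module $S^\lambda$ and lower polynomial degree by one. The module $\Delta(\lambda)$ has a unique simple quotient $L(\lambda)$, and these quotients list the simple objects of category $\mathcal O$ without repetition.

Throughout, $\lambda$ has exactly $m$ rows. The box $b=(i,j)$ in row $i$ and column $j$ has content $c(b)=j-i$. Put $d_\lambda=\kappa^{-1}\sum_{b\in\lambda}c(b)$.

A standard tableau $T$ on $\lambda$ is *$\ell$-restricted* if every partition $\nu=T^{-1}\{1,\dots,k\}$ satisfies $\nu_1-\nu_m\le\ell$. A *descent* of $T$ is an entry $i$ such that $i+1$ lies in a lower row. The level-restricted Kostka polynomial, in its cocharge form, is

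$$\check K^{(\ell)}_{\lambda,(1^n)}(q)=\sum_{T\ \ell\text{-restricted}}q^{\operatorname{cc}(T)},\qquad \operatorname{cc}(T)=\sum_{i\text{ a descent of }T}(n-i).$$

Suzuki's main theorem, announced in [S2], is the following.

**Theorem A** ([S1, Theorem 5.3]). *Let $\kappa$ be a positive integer and suppose $\lambda_1-\lambda_m\le\kappa-m$. Then*

$$\operatorname{Tr}\big(q^\partial;\,L(\lambda)^{S_n}\big)=\frac{q^{d_\lambda}\,\check K^{(\kappa-m)}_{\lambda,(1^n)}(q)}{(1-q)(1-q^2)\cdots(1-q^n)}.$$

We also prove the underlying structure theorem for every $\kappa\notin\mathbb Q_{\le 0}$. If $\kappa$ is rational, write $\kappa=e/r$ with $e,r$ coprime positive integers, and put $\ell=e-m$. Call $\lambda$ *admissible* if either $\kappa\notin\mathbb Q$ or $\lambda_1-\lambda_m\le\ell$.

For admissible $\lambda$, let $PP(\lambda)$ be the set of maps $p:\lambda\to\mathbb Z_{\ge0}$ that weakly increase along rows and down columns and that, when $\kappa$ is rational, satisfy

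$$p(m,j)\le p(1,j+\ell)+r\qquad(1\le j\le\lambda_1-\ell).\tag{1}$$

Call $p$ *row-strict* if the row inequalities are strict. Call it *column-strict* if the column inequalities and (1) are strict. Put $|p|=\sum_{b\in\lambda}p(b)$.

**Theorem B** ([S1, Theorems 4.8 and 4.12–4.14]).

1. *The $u_i$ are simultaneously diagonalizable on $L(\lambda)$ if and only if $\lambda$ is admissible.*
2. *In that case $L(\lambda)$ has a basis of weight vectors with distinct weights, indexed by positive periodic tableaux. Under the $s_i$ and $u_i$ it is the direct sum of the irreducible skew-shape modules $S^{\theta_p}$, $p\in PP(\lambda)$. (These terms are defined in Sections 2–4.)*
3. *In that case the space of $S_n$-invariants (respectively, anti-invariants) of $L(\lambda)$ is a direct sum of lines indexed by the column-strict (respectively, row-strict) $p\in PP(\lambda)$. A symmetric polynomial in the $u_i$ acts on the line of $p$ by evaluation at the multiset $\{c(b)+\kappa p(b):b\in\lambda\}$. These multisets are distinct.*

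### Previous proofs

Suzuki [S1] first constructs modules over the trigonometric Cherednik algebra, following Cherednik [C2] and Suzuki–Vazirani [SV]. He proves them irreducible by induction on length in the affine Weyl group. He passes to $H$ through a pair of adjoint functors between the two categories $\mathcal O$, developed in the separate paper [S3]. A second induction on length identifies the resulting subspace. The classification uses an extension of [SV, Lemma 4.19].

The most direct alternative I know is Griffeth's [G2], which treats the more general cyclotomic algebras; see also [FGM]. It uses a second presentation of $H$, the Specht-valued Jack polynomials of [G1], and a combinatorial analysis of their specialization. Gorsky, Simental and Vazirani [GSV] treat the case $e=n$ using that presentation and a Mackey filtration. For unitary modules, the BGG resolutions of [BNS], constructed with diagrammatic Cherednik algebras, give an alternating character formula.

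### What is new

The theorems, and the idea of passing from periodic tableaux to plane partitions, are Suzuki's. What is new is a proof that needs none of the machinery just listed. It rests on three observations.

* **Only a group action has to be constructed.** Each Coxeter relation of the affine symmetric group is conjugate to a relation of $S_n$. It therefore follows from Young's finite seminormal form.
* **No relation involving the $y_i$ has to be checked on tableaux.** The group action gives a map from $\Delta(\lambda)$ to the span of the tableaux. Its kernel is an $H$-submodule because $x_1y_1=u_1$ and $x_1$ is injective on the target. A single choice of a minimal box then proves both surjectivity and simplicity.
* **The level restriction is a comparison of entries.** For integral $\kappa$, the strict form of (1) is preserved by standardization, where it becomes the definition of an $\ell$-restricted tableau.

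Apart from textbook combinatorics, we quote only the basic facts above and the usual presentation of the extended affine symmetric group. Young's seminormal form is classical, but we prove it in the appendix for completeness. Theorem A is proved by the end of Section 5.

## 2. Preliminaries

Let $\sigma=s_1\cdots s_{n-1}$, the cycle $i\mapsto i+1$, and put $\pi=x_1\sigma$. The elements $s_i$ and $\pi$ generate the algebra $F[x]\rtimes S_n$. In $H$ we have

$$u_{i+1}s_i=s_iu_i+1,\qquad u_is_i=s_iu_{i+1}-1,\qquad u_js_i=s_iu_j\quad(j\ne i,i+1),\tag{2}$$

$$u_j\pi=\pi u_{j-1}\quad(j>1),\qquad u_1\pi=\pi(u_n+\kappa).\tag{3}$$

Relations (2) are immediate from the definition of $u_i$. Relations (3) follow from

$$u_jx_1=x_1(u_j-s_{1j})=x_1\sigma u_{j-1}\sigma^{-1}\qquad(j>1),$$

$$u_1x_1=x_1\Big(x_1y_1+\sum_{k>1}s_{1k}+\kappa\Big)=x_1\sigma(u_n+\kappa)\sigma^{-1}.$$

A *weight vector* is a common eigenvector of the $u_i$, and its *weight* is its sequence of eigenvalues.

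Order $\mathbb Z^2$ componentwise. A subset of a poset is *convex* if it contains everything lying between two of its elements. A *sheet* is a convex subset of $\mathbb Z^2$ together with a constant $z\in F$, and its box $(i,j)$ has content $j-i+z$. A *shape* is a disjoint union of sheets whose constants are distinct modulo $\mathbb Z$. Boxes on different sheets are incomparable.

For Theorem A a single sheet with $z=0$ suffices, and a finite shape is then an ordinary skew diagram. In any shape, the boxes of a given content form a chain, called a *diagonal*.

Let $\theta$ be a shape with $n$ boxes. A *standard tableau* is an order-preserving bijection $T:\theta\to\{1,\dots,n\}$. Write $c_T(i)$ for the content of $T^{-1}(i)$. Let $S^\theta$ have a basis $v_T$ indexed by standard tableaux, and put $v_T=0$ for nonstandard $T$. Define

$$u_iv_T=c_T(i)v_T,\qquad s_iv_T=\rho\,v_T+(1-\rho)\,v_{s_iT},\qquad \rho=\frac1{c_T(i+1)-c_T(i)}.\tag{4}$$

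**Lemma 1** (Young's seminormal form and Pieri's rule; cf. [C1, R]).

(a) *Formulas (4) are well defined, give an action of $S_n$, and satisfy (2). The space $S^\theta$ is irreducible under the $s_i$ and $u_i$ together. For $\theta=\lambda$ it is the Specht module.*

(b) *The $S_n$-invariants of $S^\theta$ form a line if no column of $\theta$ has two boxes, and are zero otherwise. The same holds for anti-invariants and rows.*

## 3. Periodic tableaux

Let $D$ be a shape with an order automorphism $\gamma$ that has $n$ orbits and raises every content by $\kappa$.

* A *periodic tableau* is an order-preserving bijection $T:D\to\mathbb Z$ with $T(\gamma b)=T(b)-n$. Thus $c_T(i+n)=c_T(i)-\kappa$.
* A *periodic plane partition* is a weakly order-preserving map $p:D\to\mathbb Z$ with $p(\gamma b)=p(b)-1$.

The set $\theta_p=p^{-1}(0)$ is convex. It meets the orbit of $b$ exactly in $\gamma^{p(b)}b$, so it is a shape with $n$ boxes.

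Each periodic tableau gives a periodic plane partition $p_T=\lfloor (T-1)/n\rfloor$. Restriction to $\theta_p$ is a bijection from $\{T:p_T=p\}$ to the standard tableaux $U$ on $\theta_p$. Its inverse is given by $T(b)=U(\gamma^{p(b)}b)+np(b)$. Hence

$$V:=\bigoplus_p S^{\theta_p}$$

has a basis $v_T$ indexed by periodic tableaux, and it carries the operators $s_i,u_i$ of Lemma 1.

**Lemma 2.** *The $v_T$ have distinct weights, and the $\theta_p$ have distinct multisets of contents. The summand $S^{\theta_p}$ contains one line of invariants if $p$ strictly increases down the columns of $D$, and none otherwise. The same holds for anti-invariants and rows.*

*Proof.* A diagonal meets each orbit at most once, so it is a finite chain. By periodicity, the weight of $v_T$ determines $c_T$ on all of $\mathbb Z$. It therefore determines the set of entries on each diagonal, and hence $T$.

Likewise, the contents of $\theta_p$ determine those of each $p^{-1}(k)=\gamma^{-k}\theta_p$. They therefore determine the multiset of values of $p$ on each diagonal, and hence $p$.

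The remaining assertions follow from Lemma 1(b), since the level sets of $p$ are the translates of $\theta_p$. ∎

**Lemma 3.** *The action of $S_n$ on $V$ extends to $F[x^{\pm1}]\rtimes S_n$, with $\pi v_T=v_{T+1}$. Relations (2) and (3) hold on $V$.*

*Proof.* The group $\mathbb Z^n\rtimes S_n$ has the following standard presentation (see [SV, §2.2]). Its generators are $\pi=x_1s_1\cdots s_{n-1}$ and $s_i$ for $i\in\mathbb Z/n$. Its relations are $\pi s_i\pi^{-1}=s_{i+1}$, $s_i^2=1$ and, when $n\ge3$, the braid and commutation relations of the $n$-cycle.

Define $\pi$ on $V$ as stated, and put $s_i=\pi^{i-1}s_1\pi^{1-i}$ for $i\in\mathbb Z$. This operator is given by (4), where $s_iT$ exchanges the entries $i+kn$ and $i+1+kn$ for all $k$. So it agrees with the old $s_i$ for $1\le i<n$, depends only on $i$ modulo $n$, and is an involution.

For $n\ge3$, a power of $\pi$ conjugates any two of these operators simultaneously into $\{s_1,\dots,s_{n-1}\}$. There the required relation holds by Lemma 1.

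Finally, (2) holds by Lemma 1, and (3) says that $c_{T+1}(j)=c_T(j-1)$ and $c_T(0)=c_T(n)+\kappa$. ∎

## 4. The simple module

Let $\lambda$ be admissible. We choose $D$ and $\gamma$ as follows.

If $\kappa=e/r$, let $E=\lambda+\mathbb Z(-m,\ell)\subset\mathbb Z^2$. Since $0\le\lambda_1-\lambda_m\le\ell$, both ends of the rows of $E$ move weakly left as one goes down. So $E$ is convex. Let $D$ consist of $r$ copies of $E$, with constants $0,\kappa,\dots,(r-1)\kappa$. Let $\gamma$ send each copy identically to the next, and the last to the first by translation through $(-m,\ell)$. For Theorem A this just means that $D=E$ and $\gamma$ is the translation.

If $\kappa\notin\mathbb Q$, take one copy of $\lambda$ with constant $k\kappa$ for each $k\in\mathbb Z$, and let $\gamma$ send each copy to the next.

(Suzuki draws the sheets interleaved in $\mathbb Z\times F$. The contents and tableaux are the same.)

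In all cases $D=\bigsqcup_k\gamma^k\lambda$, and for $k\ge1$:

* **(D1)** No box of $\lambda$ is less than a box of $\gamma^k\lambda$. Indeed, $\gamma^k\lambda$ lies on another sheet or in higher rows.
* **(D2)** No box of $\gamma^k\lambda$ has content $0$. Indeed, if $k\kappa$ is an integer then $k\kappa\ge e\ge m$, whereas contents in $\lambda$ are at least $1-m$.

The order on a convex set is generated by pairs of adjacent boxes. Adjacent pairs not contained in a single $\gamma^k\lambda$ occur only for rational $\kappa$. They are the translates of the vertical pairs

$$\gamma^r(m,j)=(0,j+\ell),\qquad (1,j+\ell)\qquad(1\le j\le\lambda_1-\ell),$$

which give the inequalities (1). Thus $PP(\lambda)$ is the set of periodic plane partitions that are nonnegative on $\lambda$, and the notions of strictness agree.

Call $T$ *positive* if $T>0$ on $\lambda$. The positive tableaux index a basis of

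$$V_+=\bigoplus_{p\in PP(\lambda)}S^{\theta_p}.$$

Give $S^{\theta_p}$ degree $|p|$, so that the degree-zero part is $S^\lambda$. Exactly one entry of $T$ on $\lambda$ is divisible by $n$, so $\pi$ maps $V_+$ into itself and raises degree by one. Hence so does each $x_i$.

**Lemma 4.** *If $0\ne p\in PP(\lambda)$, there is a tableau $T$ with $p_T=p$ such that $T-1$ is positive and $c_T(1)\ne0$.*

*Proof.* The shape $\theta_p$ lies in $\bigcup_{k\ge0}\gamma^k\lambda$ but not in $\lambda$. By (D1), a minimal box of $\theta_p\setminus\lambda$ is minimal in $\theta_p$. Choose a standard tableau on $\theta_p$ with $1$ in this box, and extend it periodically to $T$. Then $T$ is positive and its entry $1$ is not in $\lambda$, so $T-1$ is positive. By (D2), $c_T(1)\neq0$. ∎

**Proposition 5.** *The map*

$$\Phi:\Delta(\lambda)=F[x]\otimes S^\lambda\longrightarrow V_+,\qquad f\otimes v\longmapsto fv,$$

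*induces an isomorphism $L(\lambda)\cong V_+$ commuting with the $s_i$, $x_i$ and $u_i$.*

*Proof.* By Lemma 3, $\Phi$ is a graded map of $F[x]\rtimes S_n$-modules.

*Step 1: $\Phi$ commutes with the $u_i$.* Consider the space of $w$ such that $\Phi(u_iw)=u_i\Phi(w)$ for all $i$. It contains $1\otimes S^\lambda$, because in degree zero we have $u_1=0$ and $u_{i+1}=s_iu_is_i+s_i$ on both sides. It is stable under the $s_i$ and $\pi$, because (2) and (3) hold on both sides. So it is all of $\Delta(\lambda)$.

*Step 2: the kernel is an $H$-submodule.* If $\Phi(w)=0$, then

$$x_1\Phi(y_1w)=\Phi(u_1w)=u_1\Phi(w)=0.$$

Since $x_1$ is invertible on $V$, we get $\Phi(y_1w)=0$. The algebra $H$ is generated by $y_1$ and $F[x]\rtimes S_n$.

*Step 3: $\Phi$ is onto.* The image contains $S^\lambda$ and is stable under $s_i$, $u_i$ and $\pi$. Let $p\ne0$ and take $T$ from Lemma 4. By induction on degree, the image contains $v_T=\pi v_{T-1}$. It therefore contains the irreducible space $S^{\theta_p}$.

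Thus $V_+$ is a graded quotient of the $H$-module $\Delta(\lambda)$.

*Step 4: this quotient is simple.* Let $N\ne0$ be a submodule. The weights are distinct, so $N$ is spanned by some of the $v_T$. By Lemma 1(a), it is a sum of some of the $S^{\theta_p}$. Choose one of least degree. It is killed by $y_1$, which lowers degree, and hence by $u_1=x_1y_1$. Lemma 4 forces $p=0$. So $N$ contains $S^\lambda$, which generates $V_+$. ∎

The contents of $\theta_p=\{\gamma^{p(b)}b:b\in\lambda\}$ are the numbers $c(b)+\kappa p(b)$. Proposition 5 and Lemma 2 therefore prove parts 2 and 3 of Theorem B, and the "if" direction of part 1. In particular, $\partial$ acts on $S^{\theta_p}$ by $d_\lambda+|p|$, so

$$\operatorname{Tr}\big(q^\partial;\,L(\lambda)^{S_n}\big)=q^{d_\lambda}\sum_{\substack{p\in PP(\lambda)\\ \text{column-strict}}}q^{|p|}.\tag{5}$$

## 5. Proof of Theorem A

Now $r=1$ and $\ell=\kappa-m$. The maps $p$ in (5) are the semistandard tableaux on $\lambda$, with entries in $\mathbb Z_{\ge0}$, such that

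$$p(m,j)\le p(1,j+\ell)\qquad(1\le j\le\lambda_1-\ell).\tag{6}$$

We use the usual standardization [St, §7.19]. Given any semistandard $p$, number the boxes in increasing order of $p$, breaking ties from left to right. This gives a standard tableau $T$.

In a standard tableau, $i+1$ lies weakly left of $i$ if $i$ is a descent, and strictly right of $i$ otherwise. So the $p$ with standardization $T$ correspond, through $p_i=p(T^{-1}(i))$, to the sequences

$$0\le p_1\le\dots\le p_n,\qquad p_i<p_{i+1}\text{ at every descent }i.$$

Subtract from each $p_i$ the number of descents less than $i$. This lowers the sum by $\operatorname{cc}(T)$ and leaves an arbitrary sequence $0\le\zeta_1\le\dots\le\zeta_n$. These $p$ therefore have generating function

$$\frac{q^{\operatorname{cc}(T)}}{(1-q)(1-q^2)\cdots(1-q^n)}.\tag{7}$$

The box $(m,j)$ is weakly left of $(1,j+\ell)$, and ties were broken from left to right. Hence (6) is equivalent to

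$$T(m,j)\le T(1,j+\ell)\qquad(1\le j\le\lambda_1-\ell).$$

This says that, for all $j\ge1$, every $\nu=T^{-1}\{1,\dots,k\}$ containing $(1,j+\ell)$ also contains $(m,j)$. Equivalently, $\nu_1-\nu_m\le\ell$ for every such $\nu$.

So $p$ satisfies (6) exactly when $T$ is $\ell$-restricted. Summing (7) over these $T$ and substituting in (5) proves Theorem A. ∎

**Remark.** The bijection $p\leftrightarrow(\zeta,T)$ turns Theorem B(3) into the decomposition of [S1, Theorem 4.15].

The same count applies to a skew diagram $\lambda/\mu$ with $\lambda_1-\lambda_m\le\ell$ and $\mu_1-\mu_m\le\ell$. One uses those $j$ for which both boxes lie in $\lambda/\mu$; for the other $j$, the condition on $\nu$ is automatic. This gives [S1, Theorem 2.8]. For $D=\lambda/\mu+\mathbb Z(-m,\ell)$, the space $V$ is Suzuki's trigonometric tableau module, so Lemma 2 also gives the decomposition of [S1, Theorem 3.13].

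## 6. Completion of the classification

It remains to prove the "only if" direction of Theorem B(1).

First, $x_1$ is injective on every $L(\lambda)$. The element $\omega=\sum_i y_i$ acts locally nilpotently, and $[\omega,x_1]=\kappa$. Suppose that $x_1v=0$ with $v\ne0$, and let $k\ge1$ be least with $\omega^kv=0$. Then $0=[\omega^k,x_1]v=k\kappa\,\omega^{k-1}v$, a contradiction.

Now suppose that the $u_i$ are simultaneously diagonalizable on $L(\lambda)$. Let $v$ be a weight vector of weight $a=(a_1,\dots,a_n)$. By (2), the vector

$$\varphi_iv=\big((a_{i+1}-a_i)s_i-1\big)v$$

is zero or has weight $s_ia$. We obtain four familiar rules (cf. [OV] for the last three).

1. *$(a_n+\kappa,a_1,\dots,a_{n-1})$ is a weight.* It is the weight of $\pi v\ne0$, by (3).
2. *If $d=a_{i+1}-a_i\ne\pm1$, then $s_ia$ is a weight.* Indeed, $(ds_i+1)\varphi_iv=(d^2-1)v\ne0$.
3. *No weight has consecutive entries $z,z$.* Otherwise $(u_{i+1}-z)s_iv=v$ gives a Jordan block.
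4. *No weight has consecutive entries $z,z\pm1,z$.* Otherwise rule 3 gives $\varphi_iv=\varphi_{i+1}v=0$. Then $s_iv=\pm v$ and $s_{i+1}v=\mp v$, contradicting the braid relation.

Suppose that $\lambda$ is not admissible. Then $\kappa=e/r$, and $z=\lambda_m-m+e$ satisfies $1-m<z<\lambda_1$. So the first row or first column of $\lambda$ contains a box $b$ of content $z$. It differs from the corner $(m,\lambda_m)$, whose content is $z-e$.

Choose a standard tableau that starts by going straight from $(1,1)$ to $b$ and ends at that corner. Its vector in $S^\lambda\subset L(\lambda)$ has weight

$$(0,\varepsilon,2\varepsilon,\dots,z,\ \dots,\ z-e),$$

where $\varepsilon$ is the sign of $z$. Apply rule 1 a total of $r$ times. After each application except the last, the new first entry is not an integer, so rule 2 lets us move it back to the end. We reach the weight

$$(z,0,\varepsilon,2\varepsilon,\dots,z,\ \dots).$$

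If $z=0$, this contradicts rule 3. Otherwise rule 2 moves the first entry to the right until we have consecutive entries $z,z-\varepsilon,z$. This contradicts rule 4 and completes the proof of Theorem B. ∎

## Appendix. Proof of Lemma 1

**(a)** Let $T$ be standard, and consider the boxes containing $i$ and $i+1$.

* If they are comparable, convexity makes them adjacent. Then $s_iT$ is not standard, and $\rho=1$ or $\rho=-1$ according as they share a row or a column.
* If they are incomparable, then $s_iT$ is standard and their contents do not differ by $0$ or $\pm1$.

So (4) is well defined. Relations (2), the relation $s_i^2=1$, and the commutation of distant $s_i$ follow directly.

For the braid relation, take indices $1,2,3$ for ease of notation. If $w$ is either of the operators $s_1s_2s_1$ and $s_2s_1s_2$, then (2) gives

$$u_1w=wu_3-s_2s_1-1,\qquad u_3w=wu_1+s_1s_2+1.$$

Also, $w$ commutes with $u_1+u_2+u_3$ and with the remaining $u_j$. So if $B$ is the difference of the two operators, $Bv_T$ is zero or has the weight of $v_T$ with entries $1$ and $3$ exchanged.

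The contents $c_T(1),c_T(2),c_T(3)$ are distinct, because two boxes on one diagonal have at least two boxes between them. Hence $Bv_T$ is a multiple of $v_{s_{13}T}$. If $s_{13}T$ is standard, the three boxes are pairwise incomparable. Both operators then give $v_{s_{13}T}$ the coefficient

$$(1-\rho_{12})(1-\rho_{13})(1-\rho_{23}),\qquad \rho_{jk}:=\frac1{c_T(k)-c_T(j)}.$$

Thus $B=0$.

The $v_T$ have distinct weights, since diagonals are chains. Any two linear extensions of a finite poset are connected by exchanges of consecutive incomparable elements, and $1-\rho\ne0$ for such exchanges. This proves irreducibility.

For $\theta=\lambda$ we have $u_1=0$, so by (2) the $u_i$ act as the Jucys–Murphy elements. The module is therefore irreducible over $S_n$, and its weights are those that characterize the Specht module [OV].

**(b)** Let $\varepsilon=\pm1$, and put $f(T)=0$ for nonstandard $T$. A vector $v=\sum_T f(T)v_T$ satisfies $s_iv=\varepsilon v$ exactly when

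$$(\varepsilon-\rho)f(T)=(1+\rho)f(s_iT)\quad\text{for all standard }T.$$

If $s_iT$ is standard, both coefficients are nonzero. By connectedness, the common solutions for all $i$ form a space of dimension at most one, and a nonzero solution vanishes at no standard $T$.

If $s_iT$ is not standard, a nonzero solution forces $\rho=\varepsilon$. For $\varepsilon=1$, the tableau numbered column by column then shows that no column has two boxes. For $\varepsilon=-1$, the tableau numbered row by row shows the same for rows.

Conversely, if no row has two boxes, take $f(T)$ to be the sign of the permutation relating $T$ to a fixed tableau. This solves the equations for $\varepsilon=-1$.

If no column has two boxes, convexity shows that comparable boxes lie in one row. Hence $c_T(k)-c_T(j)\notin\{0,-1\}$ for $j<k$. So $f(T)=\prod_{j<k}(1+\rho_{jk})$ is defined and nonzero. Passing from $T$ to a standard $s_iT$ replaces the factor $1+\rho$ by $1-\rho$ and permutes the other factors. Thus $f$ solves the equations for $\varepsilon=1$. ∎
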